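\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Monochromatic powers and geometric progressions in finite colorings of $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every $k$, every finite coloring of $\N$ has a monochromatic set $\{x,y,x^y,xy,xy^2,\dots,xy^k\}$ with $x>y>1$. This was previously known for $k=1$ (Sahasrabudhe) and for two colors (Alweiss, Bowen and Sabok). The main tool is a colorful version of Hindman's theorem, obtained in a semigroup of affine maps. The method also gives an infinite sequence whose finite products and exponential towers all have one color.
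\end{abstract}

\section{Introduction}

The following question is left open by recent work of Alweiss, Bowen and Sabok \cite{ABS}.

\begin{question}\label{question}
Let $k\in\N$. Does every finite coloring of $\N$ contain a monochromatic set
$$\{x,\ y,\ x^y,\ xy,\ xy^2,\dots,\ xy^k\}$$
with $x,y>1$?
\end{question}

Without the term $x^y$ this is the multiplicative form of Brauer's theorem \cite{Br}. Monochromatic triples $\{x,y,x^y\}$ were found in $2$-colorings by Sisto \cite{Si} and in all finite colorings by Sahasrabudhe \cite{Sa}, who also settled the case $k=1$. For $k\geq2$, Alweiss, Bowen and Sabok gave a positive answer for two colors. For more colors they obtained the pattern with $y$ omitted.

We answer Question \ref{question} for any number of colors, and we allow several ratios at once.

\begin{theorem}\label{main}
For every finite coloring of $\N$ and all $n,k\in\N$ there are integers $x>y_n>\dots>y_1>1$ such that the numbers
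$$x\,y_1^{i_1}\cdots y_n^{i_n}\quad(|i_1|,\dots,|i_n|\leq k),\qquad \prod_{j\in\delta}y_j,\qquad x^{\prod_{j\in\delta}y_j}\quad(\emptyset\neq\delta\subseteq[n])$$
are positive integers of the same color.
\end{theorem}

As in \cite{Sa,ABS}, we look for the configuration among the powers of $2$. Theorem \ref{main} then becomes the linear case of the next result.

\begin{theorem}\label{add}
Let $\mathcal P\subset\Q[t_1,\dots,t_n]$ be a finite set of polynomials with zero constant term. For every finite coloring of $\N$ there are $x>y_n>\dots>y_1$ such that
$$\Big\{x,\ \ x+P(y_1,\dots,y_n),\ \ \sum_{j\in\delta}y_j,\ \ 2^{\sum_{j\in\delta}y_j}x\ :\ P\in\mathcal P,\ \emptyset\neq\delta\subseteq[n]\Big\}$$
is a monochromatic subset of $\N$.
\end{theorem}

Our approach also applies to infinite configurations. Sahasrabudhe \cite{Sa} found arbitrarily long finite sequences whose products and exponential towers share a color. Di Nasso and Ragosta \cite{DR} used central sets to find infinite sequences with monochromatic towers. We obtain both kinds of terms along one infinite sequence.

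\begin{theorem}\label{inf}
For every finite coloring of $\N$ and every $f:\N\to\N$ there are powers of two $1=x_0<x_1<x_2<\cdots$ such that the numbers
$$\Big(\prod_{j\in\alpha}x_j\Big)^{\prod_{1\leq i<\min\alpha}x_i^{\lambda_i}},$$
where $\alpha\subset\N$ is finite and nonempty and the $\lambda_i$ are integers with $0\leq\lambda_i\leq f(x_{i-1})$, all have the same color.
\end{theorem}

If $f$ grows quickly, these numbers include every tower of the $x_i$ whose indices decrease from the base upwards. Together with a simple coloring, the last two theorems give a classification. It shows that $4^yx$ cannot in general be added to the pattern of Theorem \ref{add}.

\begin{corollary}\label{class}
Let $k,l\in\N$. Every finite coloring of $\N$ contains a monochromatic set $\{x,\,y,\,x+iy,\,2^{jy}x: i\in[k],\ j\in[l]\}$ if and only if $k=1$ or $l=1$.
\end{corollary}

\subsection{Techniques}

Our starting point is the induction that Moreira \cite{Mo} used for the pattern $\{x,x+y,xy\}$, in the exponential form given in \cite{ABS}. It produces steps $z_1,z_2,\dots$ and a number $w$ such that, for $i<j$, the color of $2^{z_1+\dots+z_i}w$ is unchanged by adding small multiples of $y=z_{i+1}+\dots+z_j$. Two of the numbers $2^{z_1+\dots+z_i}w$ must share a color. This gives every term of the pattern except $y$.

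To control $y$ we use the main idea of Bowen's work on sums and products \cite{Bo}. He draws the steps of Moreira's induction from a \emph{colorful} Hindman configuration, in which the color of a combination is decided by its first term. Such configurations come from the identity $pe=p$, which holds for an idempotent $e$ and any $p$ in the same minimal left ideal. They let one choose the color of $y$ after seeing the color of $x$.

The difficulty is that a colorful configuration offers only some of the colors, and the induction may never visit those. With two colors the remaining situations can be treated by hand, as in \cite{Bo,ABS}. We instead attach a tail to $x$, writing $x=2^s(w+2^av)$. Adding $y$ to $x$ and multiplying $x$ by $2^y$ both change only the pair $(w,a)$, so the induction can be run on such pairs. The next proposition says that finitely many choices of $s$ and of a limiting tail $v$ suffice to reach one of the colors on offer.

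\begin{proposition}\label{colorful}
Let $c$ be a finite coloring of $\N$. There are a nonempty set $G$ of colors, a sequence $(d_l)_{l\in\N}$ in $\N$, a piecewise syndetic set $R\subseteq\N$ and a finite set $F\subset\N\times\beta\N$ with the following properties.
\begin{enumerate}
\item Each color in $G$ equals $c(d_l)$ for infinitely many $l$. For every finite nonempty $\alpha\subset\N$,
$$c\Big(\sum_{l\in\alpha}d_l\Big)=c(d_{\min\alpha})\in G.$$
\item For every $w\in\N$ and $a\in R$ there is $(s,u)\in F$ such that
$$\lim_{v\to u}c\big(2^s(w+2^av)\big)\in G.$$
\end{enumerate}
\end{proposition}

We prove this by carrying out Bowen's minimal left ideal argument in the noncommutative semigroup of maps $v\mapsto w+2^av$. The construction of $(d_l)$ is modeled on the ultrafilter arguments for variable words in \cite{BBH}. The set $F$ plays the role that a finite set of dilations plays in the work of Bowen and Sabok over $\Q$ \cite{BS}.

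\section{Background information}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. For a sequence $(d_l)$ and a finite set $\alpha\subset\N$ we put $d_\alpha=\sum_{l\in\alpha}d_l$, so that $d_\emptyset=0$. The set of all $d_\alpha$ with $\alpha\neq\emptyset$ is $FS(d_l)$. We write $\alpha<\beta$ if $\max\alpha<\min\beta$.

The facts about ultrafilters recalled here are proved in \cite[Chapters 1--5]{HS}. For a semigroup $S$, the space $\beta S$ of ultrafilters on $S$ is compact, and the sets $\overline A=\{p:A\in p\}$ form a clopen base. It is a semigroup under
$$A\in pq\iff\{g:g^{-1}A\in q\}\in p,\qquad\text{where }g^{-1}A=\{h:gh\in A\}.$$
The map $p\mapsto pq$ is continuous for each $q\in\beta S$, and $q\mapsto gq$ is continuous for each $g\in S$. Every map between semigroups extends continuously to ultrafilters, and homomorphisms extend to homomorphisms.

If $c$ is a finite coloring of a member of $p$, then $c(p)=\lim_{g\to p}c(g)$ is the color whose class belongs to $p$. Whenever the colors involved are defined, for $g\in S$ and $p,q\in\beta S$ we have
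\begin{equation}\label{limits}
\{h:c(gh)=c(gp)\}\in p\qquad\text{and}\qquad\{h:c(ghq)=c(gpq)\}\in p.
\end{equation}

\begin{lemma}\label{ideal}
Every nonempty closed subsemigroup $T$ of $\beta S$ has a minimal left ideal. If $L$ is one, then:
\begin{enumerate}
\item every right ideal of $T$ contains an idempotent that belongs to $L$;
\item $pe=p$ for every $p\in L$ and every idempotent $e\in L$.
\end{enumerate}
\end{lemma}

An idempotent that lies in a minimal left ideal is called \emph{minimal}. The next lemma is the Galvin--Glazer form of Hindman's theorem.

\begin{lemma}\label{gg}
Let $(z_j)$ be a sequence in $\N$. Then $H=\bigcap_m\overline{FS((z_j)_{j>m})}$ is a closed subsemigroup of $(\beta\N,+)$. If $q\in H$ is idempotent, $Y\in q$ and $\alpha\subset\N$ is finite and nonempty, then there are finite nonempty sets $\alpha<\beta_1<\beta_2<\cdots$ with $FS(z_{\beta_i})\subseteq Y$.
\end{lemma}

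\begin{definition}
A subset of $\Z^m$ is \emph{thick} if it contains a translate of every finite set. A set $A\subseteq\Z^m$ is \emph{piecewise syndetic} if $A-E$ is thick for some finite $E\subset\Z^m$.
\end{definition}

\begin{lemma}\label{ps}
\
\begin{enumerate}
\item Every finite partition of a piecewise syndetic set has a piecewise syndetic cell.
\item Every member of a minimal idempotent of $(\beta\N,+)$ is piecewise syndetic, and so contains arbitrarily long arithmetic progressions.
\item If $R\subseteq\Z$ is piecewise syndetic, then so is $\N\times R\subseteq\Z^2$.
\end{enumerate}
\end{lemma}

We also need the multidimensional IP polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL1,BL2}. For Theorem \ref{main} only its linear case is used, which follows from the Hales--Jewett theorem.

\begin{theorem}\label{bl}
Let $V\subset\Z[t]^2$ be a finite set of polynomial maps vanishing at $0$, and let $(d_l)$ be a sequence in $\N$. For every finite coloring of $\Z^2$ there are $g\in\Z^2$ and $d\in FS(d_l)$ such that $\{g+\psi(d):\psi\in V\}$ is monochromatic.
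\end{theorem}

\begin{corollary}\label{vdw}
Let $A\subseteq\Z^2$ be piecewise syndetic, let $V\subset\Q[t]^2$ be a finite set of polynomial maps vanishing at $0$, and let $(d_l)$ be a sequence in $\N$. There are arbitrarily large $d\in FS(d_l)$ such that $\psi(d)\in\Z^2$ for all $\psi\in V$ and
$$A\cap\bigcap_{\psi\in V}(A-\psi(d))$$
is piecewise syndetic.
\end{corollary}

\begin{proof}
We may assume $0\in V$. Let $M$ be any common denominator of the coefficients, as large as we like. Among any $M$ integers some nonempty subfamily has sum divisible by $M$. After passing to sums over disjoint blocks we may therefore assume that $M$ divides every $d_l$. Theorem \ref{bl} now applies to the maps $\psi(Mt)$ and the sequence $(d_l/M)$.

Fix a finite $E$ with $A-E$ thick. By compactness there are finite sets $K\subset\Z^2$ and $D\subset FS(d_l)$ such that every coloring $K\to E$ has a monochromatic set $\{g+\psi(d):\psi\in V\}\subseteq K$ with $d\in D$. The set of $h$ with $h+K\subseteq A-E$ is thick. For each such $h$, color $g'\in K$ by some $b\in E$ with $h+g'+b\in A$. This gives $(g,d,b)\in K\times D\times E$ with
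$$h+g+b+\psi(d)\in A\qquad\text{for all }\psi\in V.$$
By Lemma \ref{ps}(1), one triple $(g,d,b)$ occurs for a piecewise syndetic set of $h$. Its $d$ is as required.
\end{proof}

\section{Proofs of the main results}

\subsection{A colorful Hindman theorem with tails}

Let $S=\N_0\times\N_0$ with the operation
$$(w,a)(w',a')=(w+2^aw',\ a+a').$$
This is composition of the maps $v\mapsto w+2^av$, and $(0,0)$ is the identity. The set $S^+=\N\times\N_0$ is a two-sided ideal. We extend a finite coloring $c$ of $\N$ to $S^+$ by putting $c(w,a)=c(w)$.

The maps $\pi(w,a)=a$ and $a\mapsto(0,a)$ are homomorphisms between $S$ and $(\N_0,+)$. Fix a minimal idempotent $r\in(\beta\N,+)$, and let $\hat r\in\beta S$ be its image under $a\mapsto(0,a)$. Then $\hat r\hat r=\hat r$ and $\pi(\hat r)=r$. Put
$$T=\{p\in\beta S: S^+\in p,\ \pi(p)=r\}.$$
This set is closed, and it contains the image of $r$ under $a\mapsto(1,a)$. Since $r+r=r$ and $S^+$ is an ideal, $T$ is a semigroup and $\hat rT\subseteq T$.

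We first isolate the facts that drive our two constructions of sequences.

\begin{lemma}\label{states}
Let $G$ be a nonempty set of colors. Suppose that $e_\kappa\in T$, $\kappa\in G$, satisfy
$$c(e_\kappa)=\kappa,\qquad e_\kappa e_\mu=e_\kappa,\qquad\hat re_\kappa=e_\kappa\qquad(\kappa,\mu\in G).$$
Define
\begin{align*}
Z&=\{g\in S: c(ge_\mu)=\mu\text{ for all }\mu\in G\},\\
X_\kappa&=\{g\in S^+: c(g)=\kappa\text{ and }c(ge_\mu)=\kappa\text{ for all }\mu\in G\}.
\end{align*}
Then $(0,0)\in Z$, and the following hold for all $\kappa,\nu\in G$.
\begin{enumerate}
\item If $g\in Z$, then $g^{-1}Z\in\hat r$ and $g^{-1}X_\kappa\in e_\kappa$.
\item If $g\in X_\kappa$, then $g^{-1}X_\kappa\in\hat r$ and $g^{-1}X_\kappa\in e_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(0,0)\in Z$ because $c(e_\mu)=\mu$. Each of the other four assertions follows by intersecting finitely many of the sets in \eqref{limits}.

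Let $g\in Z$. For every $\mu\in G$ we have $c(g\hat re_\mu)=c(ge_\mu)=\mu$, so $g^{-1}Z\in\hat r$. Also $c(ge_\kappa e_\mu)=c(ge_\kappa)=\kappa$, so $g^{-1}X_\kappa\in e_\kappa$.

Let $g\in X_\kappa$. Multiplying on the right by $(0,a)$ does not change the first coordinate, so $c(g\hat r)=\kappa$. Moreover $c(g\hat re_\mu)=c(ge_\mu)=\kappa$. Hence $g^{-1}X_\kappa\in\hat r$. Finally, $c(ge_\nu e_\mu)=c(ge_\nu)=\kappa$, so $g^{-1}X_\kappa\in e_\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{colorful}]
Fix a minimal left ideal $L$ of $T$, and let
$$I=\{e\in L: ee=e,\ \hat re=e\},\qquad G=\{c(e):e\in I\}.$$
For $p\in T$ the set $\hat rpT$ is a right ideal of $T$. By Lemma \ref{ideal}(1) it contains an idempotent $e=\hat rpq$ of $L$, and $\hat re=e$ because $\hat r$ is idempotent. Thus
\begin{equation}\label{complete}
\text{for every $p\in T$ there is $q\in T$ with }\hat rpq\in I.
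\end{equation}
In particular, $G$ is nonempty.

We first prove (2). For $s\in\N$ and $q\in T$ let
$$B_{s,q}=\{g\in S^+:c((0,s)gq)\in G\}.$$
Given $p\in T$, take $q$ from \eqref{complete}. Since $c(\hat rpq)\in G$, there is $s\in\N$ with $c((0,s)pq)\in G$. Then $B_{s,q}\in p$ by \eqref{limits}. The open sets $\overline{B_{s,q}}$ therefore cover the compact set $T$. Hence some union $B$ of finitely many sets $B_{s,q}$ belongs to every element of $T$. Let
$$R=\{a\in\N:(w,a)\in B\text{ for all }w\in\N\}.$$
We claim that $R\in r$. If not, choose $w_a\in\N$ with $(w_a,a)\notin B$ for each $a\in\N\setminus R$. The image of $r$ under $a\mapsto(w_a,a)$ is then an element of $T$ that does not contain $B$, a contradiction. So $R\in r$, and $R$ is piecewise syndetic by Lemma \ref{ps}(2).

For each pair $(s,q)$ used in $B$, put $(s,u)$ in $F$, where $u\in\beta\N$ is the image of $q$ under the first coordinate. The first coordinate of $(0,s)(w,a)(v,a')$ is $2^s(w+2^av)$, so
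$$c((0,s)(w,a)q)=\lim_{v\to u}c\big(2^s(w+2^av)\big).$$
This proves (2).

For (1), choose $e_\kappa\in I$ with $c(e_\kappa)=\kappa$ for each $\kappa\in G$. By Lemma \ref{ideal}(2) we have $e_\kappa e_\mu=e_\kappa$, so Lemma \ref{states} applies. Let $\kappa_1,\kappa_2,\dots$ be a sequence in $G$ that takes each value infinitely often. We choose $(w_l,a_l)\in S^+$ inductively so that, for all $\varepsilon_1,\dots,\varepsilon_l\in\{0,1\}$, the product
\begin{equation}\label{word}
(\varepsilon_1w_1,a_1)(\varepsilon_2w_2,a_2)\cdots(\varepsilon_lw_l,a_l)
\end{equation}
lies in $Z$ if every $\varepsilon_i$ is $0$, and lies in $X_{\kappa_i}$ if $i$ is the least index with $\varepsilon_i=1$. The empty product lies in $Z$.

At stage $l$ there are finitely many products of length $l-1$. By Lemma \ref{states}, the requirements with $\varepsilon_l=1$ ask that $(w_l,a_l)$ lie in a certain member of $e_{\kappa_l}$. Those with $\varepsilon_l=0$ ask that $a_l$ lie in a certain member of $r$. Because $\pi(e_{\kappa_l})=r$, both can be met at once.

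Put $d_l=2^{a_1+\dots+a_{l-1}}w_l$. The first coordinate of \eqref{word} is $\sum_i\varepsilon_id_i$. Hence $c(d_\alpha)=\kappa_{\min\alpha}$ for every finite nonempty $\alpha$, which proves (1).
\end{proof}

\subsection{Controlling the color of the step}

We now run Moreira's induction on the pairs $(w,a)$, with steps taken from $FS(d_l)$.

\begin{proof}[Proof of Theorem \ref{add}]
Let $c$ be the coloring. We may assume $-t_n\in\mathcal P$, so that $x>y_n$ will follow from $x-y_n\in\N$. Take $G$, $(d_l)$, $R$ and $F$ from Proposition \ref{colorful}, and define a finite coloring of $\N\times\N$ by
$$\chi(w,a)=\Big(\lim_{v\to u}c\big(2^s(w+2^av)\big)\Big)_{(s,u)\in F}.$$
If $a\in R$, then some coordinate of $\chi(w,a)$ lies in $G$.

\medskip
\noindent\emph{Step 1: constructing the steps.} Let $\kappa_1,\kappa_2,\dots$ be a sequence in $G$ that takes each value infinitely often. We construct finite nonempty sets $\gamma_1<\gamma_2<\cdots$, the numbers $z_j=d_{\gamma_j}$, and piecewise syndetic sets
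$$\N\times R=A_0\supseteq A_1\supseteq A_2\supseteq\cdots.$$
Once $z_1,\dots,z_{j-1}$ are known, let $\mathcal Q_j$ consist of the polynomials
$$Q(t)=2^{-s-z_\alpha}\Big(P(z_{\beta_1},\dots,z_{\beta_i}+t,\dots,z_{\beta_n})-P(z_{\beta_1},\dots,z_{\beta_n})\Big),$$
where $P\in\mathcal P$, $i\in[n]$, $s$ is the first entry of a pair in $F$, and $\alpha,\beta_1,\dots,\beta_n$ are arbitrary, possibly empty, subsets of $[j-1]$. This is a finite set of rational polynomials vanishing at $0$. We require the following.
\begin{enumerate}
\item[(a)] $c(z_j)=\kappa_j$ and $z_j>z_1+\dots+z_{j-1}$.
\item[(b)] $A_j+(Q(z_j),0)\subseteq A_{j-1}$ for every $Q\in\mathcal Q_j$.
\item[(c)] $A_j+(0,z_j)\subseteq A_{j-1}$.
\item[(d)] For each $\alpha$ with $\max\alpha=j$, the value $\chi(2^{z_\alpha}w,\ a+z_\alpha)$ is the same for all $(w,a)\in A_j$.
\end{enumerate}

The set $A_0$ is piecewise syndetic by Lemma \ref{ps}(3). At stage $j$, consider the infinite sequence of those $d_l$ that have color $\kappa_j$ and whose indices lie beyond $\gamma_1,\dots,\gamma_{j-1}$. All its finite sums have color $\kappa_j$. Apply Corollary \ref{vdw} to this sequence, the set $A_{j-1}$, and the maps $(0,t)$ and $(Q(t),0)$ for $Q\in\mathcal Q_j$. This gives $z_j$ and a piecewise syndetic subset of $A_{j-1}$ satisfying (a)--(c). By Lemma \ref{ps}(1), a piecewise syndetic subset of it also satisfies (d). We take that subset to be $A_j$.

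By (a), the sums $z_\alpha$ are distinct for distinct $\alpha$. We may therefore define a finite coloring $\varphi$ of $FS(z_j)$ by letting $\varphi(z_\alpha)$ be the value in (d). Since the sets $A_j$ decrease,
\begin{equation}\label{phi}
\chi(2^{z_\alpha}w,\ a+z_\alpha)=\varphi(z_\alpha)\qquad\text{whenever }(w,a)\in A_j,\ j\geq\max\alpha.
\end{equation}
For such $(w,a)$, applying (c) to the elements of $\alpha$ in decreasing order gives $(w,a+z_\alpha)\in A_0$. Thus $a+z_\alpha\in R$, and so \emph{every value of $\varphi$ has a coordinate in $G$}. Proposition \ref{colorful}(1) also gives
\begin{equation}\label{first}
c(z_\alpha)=\kappa_{\min\alpha}.
\end{equation}

\medskip
\noindent\emph{Step 2: choosing $y_1,\dots,y_n$.} Let $H$ be the semigroup that Lemma \ref{gg} associates to $(z_j)$. Fix a minimal left ideal $L'$ of $H$ and an element $p\in L'$, and let $\tau=\varphi(p)$. Fix $(s,u)\in F$ such that the $(s,u)$-coordinate of $\tau$ is a color $\kappa\in G$.

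The set $\{q\in H:c(q)=\kappa\}$ is nonempty, because infinitely many $z_j$ have color $\kappa$. It is a right ideal of $H$, because by \eqref{first} adding later terms to $z_\alpha$ does not change its color. By Lemma \ref{ideal} there is an idempotent $q\in L'$ with
$$c(q)=\kappa\qquad\text{and}\qquad p+q=p.$$
As $\varphi(p+q)=\varphi(p)=\tau$, there is $m=z_\alpha$ such that $\varphi(m)=\tau$ and
$$Y=\{y\in\N: c(y)=\kappa,\ m+y\in\varphi^{-1}(\tau)\}\in q.$$
Lemma \ref{gg} gives $\alpha<\beta_1<\dots<\beta_n$ such that the numbers $y_i=z_{\beta_i}$ satisfy
\begin{equation}\label{ys}
c(y_\delta)=\kappa\quad\text{and}\quad\varphi(m+y_\delta)=\tau\qquad(\emptyset\neq\delta\subseteq[n]).
\end{equation}
By (a) we have $y_1<\dots<y_n$. Write $\mathbf y=(y_1,\dots,y_n)$.

\medskip
\noindent\emph{Step 3: choosing $x$.} Let $J=\max\beta_n$, pick $(w_0,a_0)\in A_J$, and put $(w,a)=(2^mw_0,\ a_0+m)$. From \eqref{phi} and \eqref{ys},
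\begin{equation}\label{mult}
\chi(w,a)=\tau\quad\text{and}\quad\chi(2^{y_\delta}w,\ a+y_\delta)=\tau\qquad(\emptyset\neq\delta\subseteq[n]).
\end{equation}

Next fix $P\in\mathcal P$. For $\max\alpha\leq j\leq J$ let $\mathbf y^{(j)}=(z_{\beta_1\cap[j]},\dots,z_{\beta_n\cap[j]})$. Then $\mathbf y^{(\max\alpha)}=0$ and $\mathbf y^{(J)}=\mathbf y$, so
$$2^{-s-m}P(\mathbf y)=\sum_{j=\max\alpha+1}^J2^{-s-m}\big(P(\mathbf y^{(j)})-P(\mathbf y^{(j-1)})\big).$$
The summand with index $j$ is $0$ if $j$ lies in no $\beta_i$. Otherwise it is $Q(z_j)$ for some $Q\in\mathcal Q_j$. In both cases, adding it to the first coordinate maps $A_j$ into $A_{j-1}$. Adding the summands to $w_0$ in decreasing order of $j$, we get
$$\big(w_0+2^{-s-m}P(\mathbf y),\ a_0\big)\in A_{\max\alpha}.$$
In particular the first coordinate is a positive integer. Applying \eqref{phi} to this point gives
\begin{equation}\label{shift}
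\chi\big(w+2^{-s}P(\mathbf y),\ a\big)=\tau.
\end{equation}

For each of the finitely many pairs $(w',a')$ at which $\chi$ is evaluated in \eqref{mult} and \eqref{shift}, the set $\{v: c(2^s(w'+2^{a'}v))=\kappa\}$ belongs to $u$. Choose $v$ in all of these sets, and let $x=2^s(w+2^av)$. Then $x$ and the numbers
$$2^{y_\delta}x=2^s\big(2^{y_\delta}w+2^{a+y_\delta}v\big),\qquad x+P(\mathbf y)=2^s\big(w+2^{-s}P(\mathbf y)+2^av\big)$$
are positive integers of color $\kappa$. By \eqref{ys}, so is every $y_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $c$, apply Theorem \ref{add} to the coloring $m\mapsto c(2^m)$ and the forms $i_1t_1+\dots+i_nt_n$ with $|i_j|\leq k$. Let $x',y_1',\dots,y_n'$ be the resulting numbers, and put $x=2^{x'}$ and $y_j=2^{y_j'}$. The base $2$ logarithms of the three kinds of numbers in the theorem are
$$x'+\sum_ji_jy'_j,\qquad y'_\delta,\qquad 2^{y'_\delta}x'.$$
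These are positive integers with the same color in the auxiliary coloring, as required.
\end{proof}

\subsection{Infinite configurations}

For Theorem \ref{inf} we use Lemma \ref{states} with a single idempotent, chosen in a smaller semigroup.

\begin{proof}[Proof of Theorem \ref{inf}]
Let $c(m)$ be the color of $2^m$. For $\lambda\in\N_0$ define $\pi_\lambda(w,a)=a+\lambda w$, and consider the closed set
$$T'=\{p\in T:\pi_\lambda(p)=r\text{ for all }\lambda\in\N_0\}.$$
For $A\in r$ and $M\in\N$, the set $\{(w,a)\in S^+: a,a+w,\dots,a+Mw\in A\}$ is nonempty by Lemma \ref{ps}(2). These sets have the finite intersection property, and any ultrafilter containing them all lies in $T'$. So $T'\neq\emptyset$.

For $g=(w,a)$ and $h\in S$ we have $\pi_\lambda(gh)=\pi_\lambda(g)+\pi_{2^a\lambda}(h)$. Hence, for $q\in T'$, we have $\pi_\lambda(gq)=\pi_\lambda(g)+r$. Taking limits in $g$ gives
$$\pi_\lambda(pq)=\pi_\lambda(p)+r\qquad(p\in\beta S,\ q\in T').$$
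It follows that $T'$ is a semigroup. Since $\pi_\lambda(\hat r)=r$, it also follows that $\hat rT'\subseteq T'$. By Lemma \ref{ideal}, the right ideal $\hat rT'$ of $T'$ contains an idempotent $e$, and then $\hat re=e$. Let $Z$ and $X=X_{c(e)}$ be the sets given by Lemma \ref{states} for $G=\{c(e)\}$.

Put $d_0=0$. We choose $g_l=(w_l,a_l)\in S^+$ inductively, and we write
$$d_l=2^{a_1+\dots+a_{l-1}}w_l,\qquad W_l=\{g_l\}\cup\{(0,a_l+\lambda d_l):0\leq\lambda\leq f(2^{d_{l-1}})\}.$$
We require that $w_l>d_{l-1}$. We also require that each product $h_1\cdots h_l$ with $h_i\in W_i$ lie in $X$ if $h_i=g_i$ for some $i$, and lie in $Z$ otherwise.

By Lemma \ref{states}, the second requirement at stage $l$ asks that $g_l$ lie in a member of $e$, and that finitely many numbers $\pi_{\lambda'}(g_l)$ lie in a member of $r$. The indices $\lambda'=2^{a_1+\dots+a_{l-1}}\lambda$ are already known at this stage. As $e\in T'$, these conditions hold on a member of $e$. So does the first requirement: $M\N\in r$ for every $M$ because $r$ is idempotent, so $w=\pi_1(w,a)-\pi_0(w,a)$ is a positive multiple of $M$ on a member of $e$. Thus $g_l$ can be chosen.

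Now let $\alpha$ be finite and nonempty, and let $0\leq\lambda_i\leq f(2^{d_{i-1}})$. For $i\leq\max\alpha$, take $h_i=(0,a_i+\lambda_id_i)$ if $i<\min\alpha$, take $h_i=g_i$ if $i\in\alpha$, and take $h_i=(0,a_i)$ otherwise. The product of the $h_i$ lies in $X$, so its first coordinate
$$2^{\sum_{i<\min\alpha}\lambda_id_i}\,d_\alpha$$
has color $c(e)$. The numbers $x_l=2^{d_l}$ are therefore as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
The case $l=1$ is contained in Theorem \ref{add}. For $k=1$, give $2^m$ the color of $m$, color the other integers arbitrarily with one extra color, and apply Theorem \ref{inf} with $f(1)=l$. Then $y=\log_2x_1$ and $x=\log_2x_2$ work.

Suppose that $k,l\geq2$, and let $v_2$ denote the $2$-adic valuation. Color $m\in\N$ by three quantities: the parity of $v_2(m)$, the odd part of $m$ modulo $4$, and $\lfloor\log_{3/2}v_2(m)\rfloor$ modulo $3$. For odd $m$ the last quantity is taken to be $0$. Assume that $x$, $x+y$ and $x+2y$ have the same color.

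If $v_2(y)<v_2(x)$, then $v_2(x+y)=v_2(y)$, and parity forces $v_2(y)\leq v_2(x)-2$. But then $v_2(x+2y)=v_2(y)+1$ has the wrong parity. If $v_2(y)=v_2(x)$, then the odd parts of $x$ and $x+2y$ differ modulo $4$. Hence $v_2(x)<v_2(y)<y$, and so
$$\frac32<\frac{v_2(x)+2y}{v_2(x)+y}=\frac{v_2(4^yx)}{v_2(2^yx)}\leq2<\Big(\frac32\Big)^2.$$
The values of $\lfloor\log_{3/2}v_2(\cdot)\rfloor$ at $2^yx$ and $4^yx$ thus differ by $1$ or $2$, so these two numbers have different colors.
\end{proof}

\section{Concluding remarks}

The coloring in the proof of Corollary \ref{class} shows that a monochromatic set $\{x,y,xy,xy^2,x^y,x^{y^2}\}$ cannot always be found among the powers of $2$. It does not exclude solutions that involve many primes, and we do not know whether this pattern is partition regular.

In Theorem \ref{main} only $x$ serves as a base. It is natural to ask for $x_1,\dots,x_n>1$ such that the powers $x_j^{x_i}$ with $i<j$ and the numbers $x_j\prod_{i<j}x_i^{\lambda_i}$ with $|\lambda_i|\leq k$ all share a color. Theorem \ref{main} gives this for $n=2$. Our argument does not directly give larger $n$, because it combines steps by addition and the pattern is not closed under addition.

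\end{document}
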